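\documentclass[11pt,a4paper]{amsart}
\usepackage[text={16cm,24.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TA}{\mathbb{TA}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tropical Edges and Ordinary Paths]{Tropical Edges and Ordinary Paths:\\ the Hirsch Bound for Polytropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be an ordinary vertex of a polytrope which lies on a tropical edge. We show that every ordinary vertex $u$ can be joined to $v$ by a path whose length is at most the number of facets missing $u$. If the polytrope is simple, the path can be chosen non-revisiting. We also prove that the Hirsch conjecture for polytropes, or for totally unimodular polytopes, is equivalent to a sharper bound which ignores degeneracy at both ends of the path. This sharper bound holds for all network flow polytopes, and hence for all planar polytropes.
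\end{abstract}

\maketitle

\section{Introduction}

Joswig and Kulas \cite{JK} introduced the name \emph{polytrope} for the tropical polytopes of Develin and Sturmfels \cite{DS} which are ordinary polytopes as well. A $d$-dimensional polytrope has $d+1$ tropical vertices, while it can have as many as $\binom{2d}{d}$ ordinary vertices, its \emph{pseudo-vertices}. The combinatorial types have been enumerated only in small dimensions \cite{JK,Tran}. Here we ask what the tropical structure says about the ordinary vertex-edge graph in arbitrary dimension. The benchmark is the \emph{Hirsch bound} $f-d$ for the diameter of a $d$-polytope with $f$ facets.

Call the tropical line segment between two tropical vertices a \emph{tropical edge}. Our main result says that the Hirsch bound holds for two pseudo-vertices as soon as one of them lies on a tropical edge. No assumption on the polytrope is needed. In the simple case four explicit pivot rules produce a path which never returns to a facet that it has left. It follows that the diameter of any polytrope is at most $2(f-d)$.

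Our second result concerns arbitrary pairs. Let $\nu(u,v)$ be the number of facets which contain neither $u$ nor $v$. The Hirsch bound for all polytropes is equivalent to the inequality
\begin{equation}\label{eq:sharp}
  \dist(u,v)\ \le\ d+\nu(u,v)
\end{equation}
for all polytropes, and the same is true for totally unimodular polytopes. We prove \eqref{eq:sharp} for network flow polytopes and planar polytropes. We do not settle the Hirsch conjecture for all polytropes; that problem remains open.

The Hirsch bound fails for unbounded polyhedra by Klee and Walkup \cite{KW} and for polytopes by Santos \cite{Santos}. It holds for $0/1$-polytopes \cite{Naddef}, for simple polytopes with a flag dual \cite{AB}, and, by Borgwardt, De Loera, and Finhold \cite{BDF}, for network flow polytopes. Polytropes are the alcoved polytopes of type A of Lam and Postnikov \cite{LP}; in optimization they occur as the bounded \emph{dual network flow polyhedra}. Balinski \cite{Balinski} established the Hirsch bound for the dual network flow polyhedra of complete bipartite graphs. For an arbitrary digraph with $n$ nodes and $m$ arcs, Borgwardt, Finhold, and Hemmecke \cite{BFH} obtained the bound $\min\{(n-1)m,\,n^3/6\}$. Like them we keep every arc of the target once it is tight, and growing a set of finished nodes goes back to Dijkstra \cite{Dijkstra}. Our second result adapts the strong $d$-step theorem of Santos \cite{Santos}. His construction tilts a facet and thus leaves the class of polytropes. We replace it by one that preserves total unimodularity.

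Section~\ref{sec:digraphs} recalls the description of polytropes by weighted digraphs. The pivot rules are given in Section~\ref{sec:paths}. In Section~\ref{sec:spindles} we deal with degenerate vertices, which completes the main result and yields the equivalence. The last section is about flows.

\section{Weighted digraphs}\label{sec:digraphs}

We fix notation and collect standard facts; see \cite{BFH,CS}.

Let $G$ be a connected digraph on $N=\{0,\dots,d\}$ with real arc weights $c_e$. Parallel arcs are allowed. In $\TA^d=\RR^{d+1}/\RR(1,\dots,1)$ consider the polyhedron
\[
  Q(G,c)=\{x \mid x_j-x_i\le c_e \text{ for each arc } e=(i,j) \text{ of } G\}.
\]
If it is non-empty, it is bounded precisely when $G$ is strongly connected. The bounded polyhedra of this form are the polytropes. Each $d$-polytrope is described by its \emph{facet digraph}, which has $d+1$ nodes and one arc for each facet. A face is described by contracting the arcs which are tight on it.

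For $x\in Q(G,c)$ let $G(x)$ be the spanning subgraph of the arcs which are tight at $x$. The smallest face containing $x$ has dimension one less than the number of connected components of $G(x)$. In particular, $x$ is a vertex if and only if $G(x)$ is connected. We call $(G,c)$ \emph{non-degenerate} if $G(x)$ is a tree for each vertex $x$. This is the case for the facet digraph of a simple polytrope.

An arc \emph{enters} a set $K\subseteq N$ if its head is in $K$ and its tail is not. It \emph{leaves} $K$ in the opposite case. Let $(G,c)$ be non-degenerate, let $x$ be a vertex, and let $e$ be an arc of $G(x)$. Let $K$ be the component of $G(x)-e$ containing the tail of $e$. Along the ray $x+\lambda\mathbf 1_K$, $\lambda\ge0$, the slack decreases exactly for the arcs entering $K$. If $G$ has such an arc, we arrive at a neighboring vertex. This \emph{pivot} \emph{releases} $e$, and one new arc, which enters $K$, becomes tight.

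Let $\delta(i,j)$ be the least weight of a directed path from $i$ to $j$. The tropical vertices of a full-dimensional polytrope $Q(G,c)$ are the points $w^s=(\delta(s,0),\dots,\delta(s,d))$ for $s\in N$; see \cite{JK}. The tropical edge $[w^s,w^t]$ consists of the coordinatewise minima $\min(\lambda+w^s,\mu+w^t)$ for $\lambda,\mu\in\RR$. We allow $s=t$. A digraph on $N$ is \emph{rooted at $\{s,t\}$} if each node can be reached from $s$ or from $t$ by a directed path.

\begin{lemma}\label{lem:edge}
A point $v$ of the polytrope $Q(G,c)$ lies on $[w^s,w^t]$ if and only if $G(v)$ is rooted at $\{s,t\}$.
\end{lemma}

\begin{proof}
We have $v_j\le v_s+\delta(s,j)$, with equality if and only if $G(v)$ contains a directed path from $s$ to $j$. So if $G(v)$ is rooted at $\{s,t\}$, then $v=\min(v_s+w^s,v_t+w^t)$. Conversely, let $v=\min(\lambda+w^s,\mu+w^t)$ and, say, $v_j=\lambda+\delta(s,j)$. Since $v_s\le\lambda$, we get $v_j\ge v_s+\delta(s,j)$. Hence equality holds.
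\end{proof}

The next observation is well known. For a matrix $A$ with $d$ columns and rank $d$ write $P(b)=\{x\in\RR^d\mid Ax\le b\}$.

\begin{lemma}\label{lem:perturb}
Let $P(b)$ be a non-empty polytope, and let $b'$ be sufficiently close to $b$ with $P(b')\neq\emptyset$. Then each vertex $x'$ of $P(b')$ is at distance $O(\|b-b'\|)$ from a unique vertex $\pi(x')$ of $P(b)$. The map $\pi$ is surjective, and it sends adjacent vertices to adjacent or equal ones.
\end{lemma}

\begin{proof}
There are finitely many row bases of $A$, and the basic solution of each depends linearly on the right hand side. A basis which is infeasible for $b$ is therefore infeasible for $b'$. This defines $\pi$, and every row tight at $x'$ is tight at $\pi(x')$. Adjacent vertices share $d-1$ independent tight rows, hence so do their images.

Finally, let $u$ be a vertex of $P(b)$, and choose a linear form which is maximized on $P(b)$ only at $u$. Take a primal and dual feasible basis for this form on $P(b')$. It is primal and dual feasible for $b$ as well, so its basic solution for $b$ is $u$.
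\end{proof}

\section{Paths to the tropical edges}\label{sec:paths}

A path in the graph of $Q(G,c)$ is \emph{non-revisiting} if no arc becomes tight again after it has been released. For the facet digraph this is the usual notion.

\begin{theorem}\label{thm:simple}
Let $(G,c)$ be non-degenerate, with $d+1$ nodes and $m$ arcs; the polyhedron $Q=Q(G,c)$ may be unbounded. Let $v$ be a vertex such that $G(v)$ is rooted at $\{s,t\}$. Then every vertex $u$ of $Q$ is joined to $v$ by a non-revisiting path. In particular, $\dist(u,v)\le m-d$.
\end{theorem}

\begin{proof}
Call the arcs of the tree $F=G(v)$ \emph{final}, and let $D$ be the set of nodes which can be reached from $t$ by a directed path in $F$. For $x\in Q$ let $h_i=v_i-x_i$ be the \emph{height} of the node $i$. Only differences of heights will matter. The inequality of an arc $e=(i,j)$ reads
\[
  h_i-h_j\le \ell_e,\qquad\text{where } \ell_e=c_e-v_j+v_i .
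\]
Here $\ell_e=0$ if $e$ is final, and $\ell_e>0$ otherwise. So the following holds at every point of $Q$.
\begin{enumerate}
\item[(H1)] A final arc $(i,j)$ satisfies $h_i\le h_j$, with equality if and only if it is tight. A tight arc $(i,j)$ which is not final satisfies $h_i>h_j$.
\item[(H2)] We have $h_i\ge h_t$ for $i\in D$ and $h_i\ge h_s$ for $i\notin D$. In particular, $h_i<h_s$ implies $i\in D$.
\end{enumerate}

Let $x$ be a vertex. Its \emph{clusters} are the components of the forest of tight final arcs. The height is constant on each cluster, and a tight arc between different clusters is not final. There is a single cluster if and only if $x=v$. Let $A$ and $B$ be the clusters of $s$ and $t$; they may coincide.

The \emph{branches} of a cluster $R$ are the components which remain when the nodes of $R$ are removed from the tree $G(x)$. Each branch is a union of clusters, and it is joined to $R$ by exactly one tight arc. A branch is \emph{upper} if this arc enters $R$. To \emph{lower} an upper branch $K$ means to perform the pivot which releases that arc. This is possible whenever some arc of $G$ enters $K$. A branch is \emph{free} if it contains neither $s$ nor $t$. Since $F$ is rooted at $\{s,t\}$, every free branch is entered by a final arc.

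We call $x$ \emph{ordered} if $A$ meets $D$ or if some tight arc leaves $A$. We claim that
\begin{equation}\label{eq:ordered}
  h_s\ge h_t\quad\text{at every ordered vertex.}
\end{equation}
If $A$ meets $D$, this is immediate from (H2). If a tight arc leads from $A$ to $p\notin A$, then $h_p<h_s$ by (H1), and (H2) gives $p\in D$ and $h_t\le h_p$. This proves \eqref{eq:ordered}.

It follows that at an ordered vertex no node is lower than $B$. By (H1) all branches of $B$ are then upper, and no final arc enters $B$. As $F$ is connected, some final arc leaves $B$ unless $B=N$.

At a vertex $x\ne v$ we pivot according to the first rule which applies.
\begin{enumerate}
\item[(R1)] \emph{The vertex $x$ is not ordered.} Then all branches of $A$ are upper. No final arc enters $A$: its tail would be lower than $s$, so that both of its ends would lie in $D$. Hence some final arc leaves $A$. Lower the branch of $A$ which contains its head.

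\item[(R2)] \emph{The cluster $B$ has a free branch.} Lower this branch.
\end{enumerate}
If neither rule applies, then $B$ has exactly one branch. This is $N\setminus B$, and it contains $A$. Let $e$ be the tight arc which joins it to $B$.
\begin{enumerate}
\item[(R3)] \emph{The cluster $A$ meets $D$, or a tight arc other than $e$ leaves $A$.} Lower $N\setminus B$. This is possible because a final arc leaves $B$.

\item[(R4)] \emph{Otherwise} $A\cap D=\emptyset$, and $e$ is the unique tight arc leaving $A$. Thus $e$ goes from $A$ to $B$, and $B$ is a branch of $A$. Since $h_t<h_s$, we have $B\subseteq D$. The head of a final arc leaving $B$ lies in $D$, and hence outside $A\cup B$. So $A$ has a branch other than $B$. Any such branch is free and upper. Lower one of them.
\end{enumerate}

No final arc is ever released, so the clusters only grow. Each released arc has its head in $A$ or in $B$ when it is released, and therefore at all later times.

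Next we show that the successor of an ordered vertex is ordered. This is clear if $A$ meets $D$. Otherwise some tight arc leaving $A$ survives the pivot. Indeed, in (R2) and (R4) the released arc has its tail in a free branch, and in (R3) the existence of such an arc is assumed. The surviving arc is still tight and not final. By (H1) its head is lower than $s$, so it also leaves the new cluster of $s$.

It remains to see that the arc $g$ which becomes tight in a pivot has not been released earlier. Recall that $g$ enters the lowered branch $K$.

In (R1) all earlier pivots were of type (R1), by the preceding paragraph. So all released arcs have their heads in $A$, which is disjoint from $K$. In (R2) and (R4) the branch $K$ is disjoint from $A\cup B$. In these three cases $g$ cannot be a released arc.

In (R3) the tail of $g$ lies in $B$. If $g$ had been released, it would not be final, and its head would lie in $A$. By (H1) we would have $h_t>h_s$ at the new vertex. That vertex is ordered, so this contradicts \eqref{eq:ordered}.

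Thus each pivot makes an arc tight which has never been tight before. Since $d$ arcs are tight at $u$, the procedure stops after at most $m-d$ pivots, and it can only stop at $v$.
\end{proof}

\begin{example}
Take three nodes $s,t,q$ with the final arcs $(s,q)$ and $(t,q)$. Add the arcs $(q,s)$, $(s,t)$, and $(t,s)$ with $\ell=2,1,1$, respectively. Normalizing $h_s=0$, we obtain the pentagon
\[
  0\le h_q\le2,\qquad -1\le h_t\le 1,\qquad h_t\le h_q,
\]
and $v$ is the origin. From $(h_q,h_t)=(2,1)$ the rule (R1) leads to $(1,1)$ and then to $v$. From $(2,-1)$ the rule (R4) leads to $(0,-1)$, and then (R3) leads to $v$.
\end{example}

The map $x\mapsto-x$ reverses all arcs. So Theorem~\ref{thm:simple} applies whenever the tree $G(v)$ has at most two sources or at most two sinks. For polytropes the second case concerns the edges of the max-tropical structure.

\begin{corollary}
Any two vertices of a simple polyhedron $Q(G,c)$ of dimension at most four, bounded or not, are joined by a non-revisiting path.
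\end{corollary}

\begin{proof}
Use the facet digraph. In a directed tree with at least two nodes no node is both a source and a sink. With at most five nodes there are thus at most two sources or at most two sinks.
\end{proof}

For general simple $4$-polyhedra this statement is false \cite{KW}.

\section{Degenerate vertices and spindles}\label{sec:spindles}

The constructions in this section are not confined to digraphs. A \emph{system} is a list of inequalities $Ax\le b$ in $d$ variables with a non-empty bounded solution set, where $A$ is totally unimodular. We consider three classes of systems, along with the polytopes that they define:
\begin{enumerate}
\item[(a)] the systems of weighted digraphs, with $x_0=0$, which define the polytropes;
\item[(b)] the non-negativity constraints for the flows in a digraph with prescribed net outflow at each node, written in terms of the flows on the arcs outside a spanning forest;
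\item[(c)] all systems.
\end{enumerate}
Class (b) gives the network flow polytopes; capacities can be modeled by subdividing arcs. Each class is closed under passing to faces and under removing redundant inequalities. For (a) these operations are contraction and deletion of arcs, and for (b) they are deletion and contraction.

Let $u\neq v$ be vertices. A system is \emph{reduced} for $u$ and $v$ if no inequality is tight at both. Its polytope is then $d$-dimensional. We obtain a reduced system by passing to the smallest face containing $u$ and $v$, and this does not decrease their distance. The \emph{excess} of a vertex is the number of its tight inequalities minus $d$.

\begin{lemma}\label{lem:excess}
Let a system be reduced for $u$ and $v$, and let $u$ have positive excess. Then the same class contains a system with two more variables and three more inequalities which is reduced for two vertices $u'$ and $v'$, such that
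\begin{enumerate}
\item the excess of $u'$ is one less than that of $u$, and the excess of $v'$ equals that of $v$;
\item the number of inequalities tight at neither vertex is unchanged;
\item $\dist(u',v')\ge\dist(u,v)+2$.
\end{enumerate}
In class \textup{(a)}, if the tight digraph of $v$ is rooted at $\{s,t\}$, then so is the tight digraph of $v'$.
\end{lemma}

\begin{proof}
Choose an inequality $a_ex\le b_e$ which is tight at $u$, such that the other rows tight at $u$ still have rank $d$. Introduce two variables $y$ and $z$, and replace this inequality by
\begin{equation}\label{eq:gadget}
  a_ex+y\le b_e,\qquad y\le\varepsilon,\qquad z-y\le0,\qquad -z\le\varepsilon ,
\end{equation}
where $\varepsilon>0$ is small. Call the resulting polytope $P_\varepsilon$. The new matrix arises by successively adding rows or columns with a single non-zero entry $\pm1$. So it is totally unimodular.

In class (a) let $e=(i,j)$. Add nodes $p$ and $q$ with $x_p=x_j+y$ and $x_q=x_j+z$. Then \eqref{eq:gadget} belongs to the arcs $(i,p)$, $(j,p)$, $(p,q)$, and $(q,j)$.

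In class (b) let the arc $e=(\alpha,\beta)$ carry the flow $\varphi=b_e-a_ex$. Let it carry $\varphi-y$ instead. Add a node $\gamma$, an arc $(\gamma,\alpha)$ with flow $\varepsilon-y$, and two arcs $(\gamma,\beta)$ with flows $y-z$ and $z+\varepsilon$. These flows are the four slacks in \eqref{eq:gadget}. The net outflow at $\gamma$ is $2\varepsilon$, and those at $\alpha$ and $\beta$ drop by the constant $\varepsilon$. So the new system again describes all non-negative flows with prescribed net outflows.

Put
\[
  u'=(u,0,-\varepsilon)\qquad\text{and}\qquad v'=(v,\varepsilon,\varepsilon).
\]
Of the inequalities \eqref{eq:gadget}, precisely the first and the last are tight at $u'$. As $a_ev<b_e$, precisely the middle two are tight at $v'$. Hence both points are vertices, the system is reduced, and (1) and (2) hold. In class (a) the new tight arcs at $v'$ are $(j,p)$ and $(p,q)$, which proves the last claim.

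For (3) apply Lemma~\ref{lem:perturb} to $P_\varepsilon$ and $P_0$. The latter is the original polytope times a point, and $\pi$ maps $u'$ and $v'$ to $u$ and $v$. By Cramer's rule and total unimodularity, each edge of $P_\varepsilon$ has a length $\lambda>0$ such that every slack changes by $0$ or $\pm\lambda$ along that edge. In particular, this applies to the changes of $y$ and $z$.

If an edge changes $(y,z)$ at all, then $\lambda\le2\varepsilon$, because $y$ and $z$ lie in $[-\varepsilon,\varepsilon]$. For small $\varepsilon$ the map $\pi$ therefore collapses this edge to a point. Along a path from $u'$ to $v'$ the pair $(y,z)$ changes by $(\varepsilon,2\varepsilon)$ in total, and a single edge cannot achieve this. So $\pi$ collapses at least two edges of the path. The remaining ones map to a walk from $u$ to $v$.
\end{proof}

We can now state the main result without any assumption of simplicity.

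\begin{theorem}\label{thm:main}
Let $u$ and $v$ be pseudo-vertices of a $d$-polytrope with $f$ facets, and let $v$ lie on a tropical edge. Then $\dist(u,v)$ is at most the number of facets which do not contain $u$. In particular, $\dist(u,v)\le f-d$.
\end{theorem}

\begin{proof}
Assume $u\ne v$. Start with the facet digraph and contract all arcs which are tight at both $u$ and $v$. By Lemma~\ref{lem:edge} the tight digraph of $v$ is rooted at two nodes, and contraction preserves this. Let $k$ be the number of remaining arcs which are not tight at $u$. It suffices to show $\dist(u,v)\le k$ in the reduced system.

An application of Lemma~\ref{lem:excess} increases $k$ by two and the distance by at least two. It also keeps $G(v)$ rooted at $\{s,t\}$. So we may assume that $u$ has excess zero. If the system now has $m$ arcs and dimension $d'$, this means $k=m-d'$.

The connected digraph $G(v)$ contains a spanning tree $F$ rooted at $\{s,t\}$. To see this, take a search forest grown from $s$ and $t$ and, if $s\ne t$, add a tight arc between its two components. Increase the weights of the arcs outside $F$ by small generic amounts. Every undirected cycle contains such an arc, so the new weights are non-degenerate. The point $v$ is still a vertex, and its tight digraph is $F$.

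By Lemma~\ref{lem:perturb} some vertex of the perturbed polytrope maps to $u$. By Theorem~\ref{thm:simple} it is joined to $v$ by a path of length at most $m-d'$. The image of this path under $\pi$ is a walk from $u$ to $v$.
\end{proof}

Opposite vertices of a cube, which is the polytrope of a bidirected path, show that the bound can be attained in every dimension. Passing through a tropical vertex gives the following.

\begin{corollary}\label{cor:two}
A $d$-polytrope with $f$ facets has radius at most $f-d$ and diameter at most $2(f-d)$.
\end{corollary}

Following Santos \cite{Santos}, a \emph{spindle} is a polytope with two vertices $u$ and $v$ such that each facet contains exactly one of them. Its \emph{length} is $\dist(u,v)$.

\begin{theorem}\label{thm:equiv}
Let $\cC$ be the class of polytropes, of network flow polytopes, or of totally unimodular polytopes. The following are equivalent.
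\begin{enumerate}
\item[(i)] Every polytope in $\cC$ satisfies the Hirsch bound.
\item[(ii)] Any two vertices of a $d$-polytope in $\cC$ satisfy $\dist(u,v)\le d+\nu(u,v)$.
\item[(iii)] Every $d$-dimensional spindle in $\cC$ has length at most $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u\ne v$ be vertices of a $d$-polytope in $\cC$ with $f$ facets. Describe the smallest face containing both by an irredundant system, which is reduced. Let it have $d_0$ variables and $f_0$ inequalities, of which $\nu_0$ are tight at neither vertex. Then
\[
  d_0\le d,\qquad \nu_0\le\nu(u,v),\qquad d_0+\nu_0\le f_0-d_0\le f-d .
\]

Assume (i). Apply Lemma~\ref{lem:excess} at both vertices, $r$ times in total, until both have excess zero. The resulting system has $d_1=d_0+2r$ variables and $2d_1+\nu_0$ inequalities, and its polytope has dimension $d_1$. Therefore
\[
  \dist(u,v)+2r\ \le\ d_1+\nu_0\ =\ d_0+2r+\nu_0 .
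\]
This gives (ii). Clearly, (ii) implies (iii).

Assume (iii). We use the wedge construction of Klee and Walkup \cite{KW}. Replace an inequality $a_ex\le b_e$ which is tight at neither vertex by $a_ex+y\le b_e$ and $-y\le0$. This subdivides an arc in class (a), doubles an arc in class (b), and preserves total unimodularity.

Lift the two vertices to $(u,0)$ and $(v,b_e-a_ev)$. Each of the two new inequalities is tight at exactly one of them. Forgetting $y$ maps vertices to vertices and edges to edges or vertices, so the distance does not decrease. After $\nu_0$ such steps we have a spindle of dimension $d_0+\nu_0\le f-d$, and (i) follows.
\end{proof}

\section{Network flows and planar polytropes}

For flows the first statement of Theorem~\ref{thm:equiv} is known.

\begin{theorem}[Borgwardt, De Loera, and Finhold {\cite[Theorem~1]{BDF}}]\label{thm:BDF}
A network flow polytope of dimension $d$ with $f$ facets has diameter at most $f-d$.
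\end{theorem}

A polytrope is \emph{planar} if its facet digraph is planar. For instance, all polytropes of dimension at most three are planar.

\begin{corollary}\label{cor:flows}
Let $P$ be a network flow polytope or a planar polytrope, of dimension $d$. Then $\dist(u,v)\le d+\nu(u,v)$ for any two vertices $u$ and $v$. In particular, if $P$ is a spindle, its length is at most $d$.
\end{corollary}

\begin{proof}
For flows combine Theorems~\ref{thm:equiv} and~\ref{thm:BDF}.

Let $P=Q(G,c)$ be a polytrope with $G$ embedded in the plane. Map $x\in P$ to its slack vector $\varphi$, where $\varphi_e=c_e-x_j+x_i$ for $e=(i,j)$. This map is affine and injective. The region boundaries span the cycle space of $G$. Hence a vector $\varphi\ge0$ lies in the image if and only if $\varphi$ and $c$ have the same signed sum around each region. These are the flow conservation equations of the dual digraph. So $P$ is affinely isomorphic to a network flow polytope.
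\end{proof}

If $u$ and $v$ share no facet, Corollary~\ref{cor:flows} improves on Theorem~\ref{thm:BDF} by the sum of their excesses. The term $\nu(u,v)$ cannot be omitted: the $3$-dimensional associahedron is a polytrope \cite{JK}, and its diameter is four.

\begin{remark}
The proof of Theorem~\ref{thm:simple} does not extend to three roots as it stands. Rule (R3) is safe because everything outside $B$ moves, and because \eqref{eq:ordered} controls the arcs from $B$ to $A$. With three roots the lowest cluster can have two branches, each of which contains the head of a released arc whose tail lies in the other. By Theorem~\ref{thm:equiv}, the Hirsch problem for polytropes comes down to deciding whether some $d$-polytrope is a spindle of length greater than $d$. By Corollary~\ref{cor:flows}, its facet digraph would have to be non-planar.
\end{remark}

\end{document}
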